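# On the abundance of relative periodic orbits of the Kuramoto–Sivashinsky flow in large periodic domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical searches indicate that the Kuramoto–Sivashinsky flow has a wealth of unstable relative periodic orbits. We prove this for the untruncated equation at every sufficiently large system size $L$. There are exponentially many such orbits, in $L$, with period close to $5.23$ and shift close to $2\pi$. None has a reflection symmetry, and each has at least a fixed multiple of $L$ unstable directions. More generally, the number of relative periodic orbits of period at most $T$ is at least exponential in the space-time area $LT$, for all $T$ from a constant times $1/L$ up to $6$. The orbits are built on chains of heteroclinic connections of the steady equation. The proof uses no computer assistance.

## 1. Introduction

The dynamical approach to turbulence tries to describe a flow through its exact recurrent solutions. In a translation invariant system a pattern will generally recur at a displaced position, so the solutions to look for are relative periodic orbits. How many are there, and how does their number depend on the size of the system?

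For the Kuramoto–Sivashinsky (KS) equation, Cvitanović, Davidchack and Siminos [1] computed over 30,000 such orbits at $L=22$, and asked what becomes of them as $L\to\infty$. Earlier studies had found modulated traveling waves in a truncated model [2] and by numerical continuation [3]. Gudorf [4] studies these orbits numerically as tilings of space-time.

The rigorous results known to us concern the antisymmetric subspace, where nothing can drift. Computer-assisted proofs give individual periodic orbits there [5, 6, 7]. Wilczak and Zgliczyński [8] obtain symbolic dynamics and infinitely many periodic orbits at $L\approx18.05$. We know of no earlier proof that the full equation has a relative periodic orbit that is neither a traveling wave nor equivalent under translation to its mirror image.

Much more is known about steady solutions on the line [9]. Kuramoto and Tsuzuki [10] found an explicit front, which lies on a heteroclinic cycle [11, 12] of T-point type [13]. Wilczak [14] proved by computer that infinitely many parameter values carry connections of the same kind. Our treatment of steady chains uses Lin's method [15], and we prove the facts about them in the form we need.

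The time dependence comes from a mechanism discovered by Sandstede and Scheel [16] in reaction-diffusion systems: a front that invades a small stationary pattern becomes time periodic. Their theorems treat a single pulse or front on the line, under spectral hypotheses. Here we must verify such hypotheses, and close the solution around a ring containing arbitrarily many fronts. In our orbits a wave grows along one long plateau, saturates, and is absorbed by a shock. An exponentially small remnant crosses the other fronts and seeds the plateau again. The spacings of those fronts encode an arbitrary binary word.

We establish the following for all large $L$. (a) There are exponentially many relative periodic orbits of bounded period (sect. 5). (b) Their number obeys a lower bound exponential in $LT$, and their shifts fill out the circle (sect. 6.1). (c) Each has an extensive number of unstable directions (sect. 6.2).

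## 2. Kuramoto–Sivashinsky equation

We consider

$$u_t+uu_x+u_{xx}+u_{xxxx}=0,\qquad u(x+L,t)=u(x,t).\tag{1}$$

### 2.1. Symmetries and relative periodic orbits

Equation (1) is invariant under translations of $x$ and $t$, under the reflection $u\mapsto-u(-x,t)$, and under the Galilean transformations $u\mapsto u(x+\bar ut,t)-\bar u$. We use the last to give solutions zero mean. Two solutions are *equivalent* if translations and reflection take one to the other.

A relative periodic orbit with period $T_p$ and shift $\ell_p$ satisfies

$$u(x+\ell_p,t+T_p)=u(x,t).$$

We call it *proper* if it is not an equilibrium or traveling wave, its least spatial period is $L$, and it is not a translate of its mirror image. We take $T_p>0$ minimal. The shift is defined modulo $L$. Put

$$c_*=\tfrac{30}{19}\sqrt{11/19}\approx1.2014,\qquad T_*=2\pi/c_*\approx5.23 .$$

**Theorem 1.** *There are constants $\mathsf h,L_0>0$ with the following property. Let $m\ge1$ and $k$ be coprime integers, and let $L\ge mL_0$. Then (1) has at least $e^{\mathsf hL/m}$ inequivalent proper relative periodic orbits with*

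$$|mT_p-T_*|<0.01,\qquad |m\ell_p-kL-2\pi|<0.01 .$$

*Each has at least $\mathsf hL$ Floquet multipliers outside the unit circle, counted with multiplicity.*

The case $m=1$, $k=0$ gives the orbits with shift close to $2\pi$.

**Corollary 2.** *The number $\mathcal N(L,T)$ of inequivalent unstable proper relative periodic orbits with $T_p\le T$ satisfies*

$$\mathcal N(L,T)\ge e^{\mathsf hLT/12}\qquad\text{for }12L_0/L\le T\le6 .$$

*For large $L$, any fixed arc of $\mathbb R/\mathbb Z$ contains $\ell_p/L$ for exponentially many orbits with $T_p\le6$.*

For the first statement take $m=\lceil6/T\rceil\le12/T$. For the second take $k/m$ in the interior of the arc.

### 2.2. Time-periodic solutions and fronts

Until sect. 6 we work in the frame of the fronts, where the mean of $u$ is not zero. The series $u=\sum_{n\in\mathbb Z}u_n(x)e^{in\omega t}$, with $u_{-n}=u_n^*$, solves the KS equation if

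$$u_0'''+u_0'+\tfrac12u_0^2=\tfrac12c^2-f,\qquad f=\sum_{n\ge1}|u_n|^2,\tag{2}$$

and if $u_n=h_n'$ for $n\ge1$, where

$$h_n''''+h_n''+Uh_n'+in\omega h_n=g_n,\qquad g_n=-(u_0-U)u_n-\tfrac12\sum_{j\ne0,n}u_ju_{n-j}.\tag{3}$$

Here $c>0$ is an integration constant and $U$ is any reference profile. We shall assemble $U$ from solutions of the steady equation

$$U'''+U'+\tfrac12U^2=\tfrac12c^2.\tag{4}$$

The equilibrium $U=c$ of (4) has eigenvalues $-2\alpha$ and $\alpha\pm i\beta$, where $8\alpha^3+2\alpha=c$. Thus $\alpha<1/2$ for $c<2$. The eigenvalues at $U=-c$ have the opposite signs.

An odd solution of (4) going from $c$ to $-c$ is a *shock*. An odd solution going from $-c$ to $c$ is a *source*. Shocks are intersections of two-dimensional invariant manifolds, while sources are coincidences of one-dimensional ones.

## 3. Heteroclinic connections and their chains

### 3.1. Shocks

**Lemma 3.** *For $0\le\kappa\le8/9$ the equation*

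$$Y'''+\kappa Y'=\tfrac12(Y^2-1)\tag{5}$$

*has an odd solution with $Y(\infty)=1$, depending analytically on $\kappa$. The multiples of $Y'$ are the only solutions of $v'''+\kappa v'=Yv$ that decay at both ends.*

The proof is in appendix A. Taking $\kappa=c^{-2/3}$ gives a transverse shock $S_c(x)=-cY(c^{1/3}x)$ for each $c\ge6/5$.

### 3.2. Cells and matching conditions

Let $F$ be a source at $c_0>6/5$, and write $B[U]=U+U''$. At the center of any front $B=0$ and $B'=c^2/2$, so $B=0$ is a transverse section.

For $c$ near $c_0$, let $F_c$ be the continuation of $F|_{[0,\infty)}$ along the stable manifold of $U=c$, normalized by $B[F_c](0)=0$. The function $\mu(c)=F_c(0)$ is analytic, and vanishes exactly when $F_c$ extends to a source. We call $F$ *isolated* if $\mu\not\equiv0$.

A *cell* runs from the center of one source, through a shock, to the center of the next. It consists of an upper plateau $[-r^+,0]$ and a lower plateau $[0,r^-]$, and is approximated by

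$$U^0(x)=S_c(x)+F_c(x+r^+)-F_c(r^--x).$$

Bounds on solutions of third order equations below include their first two derivatives.

**Lemma 4.** *For large $r^\pm$ and $c$ near $c_0$, equation (4) has a solution $U$ with $B[U]=0$ at $-r^+$, $0$ and $r^-$. It is unique in a neighborhood of $U^0$ of fixed size, and continuous in $(r^\pm,c)$. Moreover:*

*(a) $|U-U^0|\le K\sum_\pm e^{-\alpha r^\pm-\alpha|x\pm r^\pm|/2}$.*

*(b) The Green's function of $\partial^3+\partial+U$, with these three conditions, is bounded by $Ke^{-\alpha|x-y|}$.*

*(c) There is a basis $\Xi,\Upsilon$ of the span of $e^{-\alpha s}\cos\beta s$ and $e^{-\alpha s}\sin\beta s$, with $\alpha,\beta$ taken at $c_0$, such that*

$$(U,U')(-r^+)=\big(\mu(c)+\Xi(r^+),\ F_c'(0)+\Upsilon(r^+)\big)+o(e^{-\alpha r})$$

*as $r\to\infty$ with $r^\pm\ge r-O(1)$ and $(c-c_0)r\to0$. The same formula with $r^-$ in place of $r^+$ gives $(-U,U')(r^-)$.*

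*Proof.* On each plateau $U^0$ differs from a constant by terms that decay exponentially away from the ends. Its linearization therefore has an exponential dichotomy there, with the unperturbed rates [17].

The boundary value problem reduces to six linear equations: the three conditions on $B$, and three continuity conditions at $0$. These decouple as $r^\pm\to\infty$. At each end the single unknown multiplies the derivative of the source, and is determined because $B'\ne0$. At $0$ the four unknowns are determined by Lemma 3 and $B'\ne0$. This proves (b) for $U^0$.

Put $a_+=F_c(x+r^+)-c$ and $a_-=c-F_c(r^--x)$. The residual of $U^0$ in (4) is

$$(S_c-c)a_++(S_c+c)a_-+a_+a_- .$$

This residual, and those in the three conditions, obey the bound (a). The contraction principle gives $U$ and (a). Since $\int|U-U^0|$ is small, a Neumann series gives (b).

If $r^+-r\to\infty$, then (c) follows from (a). Otherwise write

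$$S_c(x)-c=\mathrm{Re}\big(\zeta e^{(\alpha+i\beta)x}\big)+O(e^{2\alpha x})\quad(x\to-\infty),\qquad\zeta\ne0,$$

and pass to a subsequence on which $e^{-i\beta r^+}\to z$. By (a), any limit $w(s)$ of $e^{\alpha r^+}[U(s-r^+)-F_c(s)]$ solves the variational equation along $F$, with

$$B[w](0)=0,\qquad w(s)-\mathrm{Re}\big(\zeta ze^{(\alpha+i\beta)s}\big)\to0\quad(s\to\infty).$$

These conditions determine $w$, because the only decaying solutions are multiples of $F'$. Hence $z\mapsto(w(0),w'(0))$ is an injective real linear map, which is (c). The statement at the other end follows by reflection. ∎

When two cells are laid end to end, the jump of $(U,U')$ is, up to $o(e^{-\alpha r})$,

$$\Delta(r^+,r^-,c)=\big(2\mu(c)+\Xi(r^+)+\Xi(r^-),\ \ \Upsilon(r^+)-\Upsilon(r^-)\big).\tag{6}$$

Here $r^-$ and $r^+$ are the lengths of the plateaus before and after the junction. If this jump vanishes, so does that of $U''=-U$.

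Say that $\Delta$ *changes sign* on a curvilinear rectangle if its $i$th component has opposite signs, and modulus at least $\tau e^{-\alpha r}$, on the $i$th pair of opposite sides. By the Poincaré–Miranda theorem, any continuous perturbation of $\Delta$ smaller than this margin has an interior zero.

**Lemma 5.** *Let $F$ be isolated. There is $\tau>0$ such that, for arbitrarily large $r$, one can find an exponentially short interval $C=[c_0,c_1]$, an interval $I$, and rectangles $Q_0,Q_1$ a fixed distance apart, with the following properties.*

- *All lengths in $I,Q_0,Q_1$ are $r+O(1)$.*
- *For each $c\in C$, the map $\Delta(\cdot,\cdot,c)$ changes sign on $Q_0$ and on $Q_1$.*
- *The map $\Delta(\infty,r^-,c)$ changes sign for $(c,r^-)\in C\times I$.*

*Proof.* Let $r$ be a zero of $\Xi$. Near $r$ use the coordinate $\xi=e^{\alpha r}\Xi$, and write $e^{\alpha r}\Upsilon=Z(\xi)$.

The function $Z$ is not even. Indeed, put $\Omega^2=\alpha^2+\beta^2$. Up to nonzero factors, and a multiple of $\Xi$ added to $\Upsilon$,

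$$\Xi(r+s)=s-\alpha s^2+\cdots,\qquad\Upsilon(r+s)=1-\tfrac12\Omega^2s^2+\tfrac13\alpha\Omega^2s^3+\cdots .$$

The cubic coefficient of $\Upsilon$ as a function of $\Xi$ is then $-\frac23\alpha\Omega^2\neq0$.

Choose a small $a$ with $Z(a/2)\ne Z(-a/2)$, then $a'\ll a$, and set

$$Q_0=\{|\xi^++\xi^-|\le a',\ |\xi^+-\xi^-|\le a\}.$$

Let $Q_1$ be its translate by $2\pi/\beta$ in both lengths. Then $\Delta$ changes sign on both, provided $|\mu|e^{\alpha r}$ is small.

At successive zeros of $\Upsilon$ the sign of $\Xi$ alternates. Choose such a zero $r'$, with $r'-r$ large, at which $\Xi$ has the sign opposite to that of $\mu$ just above $c_0$. Let $I$ be a short interval about $r'$, and define $c_1$ by $\mu(c_1)=-\Xi(r')$.

Increasing $r$ by multiples of $2\pi/\beta$ only rescales $\Xi$ and $\Upsilon$. Since $\mu$ vanishes to finite order, for large $r$ it is monotone on $C$ and $c_1-c_0$ is exponentially small. The sign conditions on $C\times I$ follow from (6). ∎

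### 3.3. Sources

The Kuramoto–Tsuzuki source [10] is

$$F=\tfrac12c_*(11t^3-9t),\qquad t=\tanh\alpha x,\qquad\alpha^2=11/76 .$$

We cannot exclude a resonance of the shock at exactly $c_*$, so we need other sources as well.

**Lemma 6.** *There are isolated sources at a sequence of values $c_0>c_*$ tending to $c_*$.*

*Proof.* We first show that the explicit source is isolated. Suppose not, and write $F_c(x)=G(c,\tanh\alpha(c)x)$. The function $G$ is odd in $t$. It is holomorphic near $[-1,1]$, because a solution on the one-dimensional stable manifold is a convergent series in $e^{-2\alpha x}=(1-t)/(1+t)$.

Let $D=\alpha(1-t^2)\partial_t$, and let a dot denote $\partial_c$ at $c_*$. Then

$$(D^3+D+G)\dot G=c_*-(\dot\alpha/\alpha)(3D^3+D)G .$$

This linear equation is singular only at $\pm1$ and $\infty$, and $\infty$ is a regular singular point. So $\dot G$ is entire and of polynomial growth, hence an odd polynomial.

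The operator on the left sends $t^j$ to $\alpha^3[120-j(j+1)(j+2)]t^{j+3}+\cdots$, and the right side has degree at most six. Therefore $\dot G$ has degree at most three, and $G=b_3t^3+b_1t$ to first order in $c-c_*$.

To that order, the coefficients of $t^6$ and $t^4$ in (4) give $b_3=120\alpha^3$ and $c=b_3+b_1=60\alpha/19$. But $c=8\alpha^3+2\alpha$ gives $dc/d\alpha=104/19$, a contradiction.

Now apply Lemmas 4 and 5 to this source. A cell with $r^+=r^-\in I$ is odd, by uniqueness. Attach $F_c$ on its right and the mirror image of $F_c$ on its left. The jumps vanish on a nonempty compact subset of the interior of $C\times I$, and each point of that set gives a new source.

Choose a point with largest $c$. Its source is isolated, since otherwise its continuation would give a zero with larger $c$. Finally let $r\to\infty$. ∎

## 4. Waves on a chain of fronts

### 4.1. Absence of resonances

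On an upper plateau, waves of frequency $\omega$ have spatial exponents given by the roots of

$$P(\nu)=\nu^4+\nu^2+c\nu+i\omega .$$

We number them $\nu_1,\dots,\nu_4$ by decreasing real part. On a lower plateau the exponents are $-\nu_j$. The following is proved in appendix B.

**Lemma 7.** *Let $\omega\ge c\ge6/5$.*

*(a) Exactly two roots have positive real part. At $\omega=c$ we have $\mathrm{Re}\,\nu_1>\mathrm{Re}\,\nu_2>1/4$, $\nu_3=-i$ and $\mathrm{Re}\,\nu_4<0$.*

*(b) If $c<\sqrt2$, the four real parts are distinct, and their moduli increase strictly with $\omega$.*

For a front $V$ consider $h''''+h''+Vh'+i\omega h=0$. For $j=2,3$, let $D_j^V(\omega)$ be the Wronskian of the $j$ solutions with largest exponents at $-\infty$ and the $4-j$ solutions with smallest exponents at $+\infty$. It is analytic in the parameters as long as these exponents are separated from the others.

**Lemma 8.** *There is an isolated source $F$, with $c_0$ arbitrarily close to $c_*$, such that*

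$$D_3^V(\omega)\ne0,\qquad D_2^V(n\omega)\ne0\quad\text{for all }n\ge1\tag{7}$$

*holds for $V=S_{c_0}$ at $\omega=c_0$, and for $V=F$ at all $\omega\ne c_0$ near $c_0$.*

*Proof.* At large frequency the equation is, in the variable $\omega^{1/4}x$, a uniformly small perturbation of $h''''+ih=0$. The exponents of the latter have distinct real parts. By roughness of dichotomies [17], neither Wronskian vanishes at large frequency. Only finitely many $n$ therefore need attention.

For a source, Lemma 7 shows that $D_2^F$ and $D_3^F$ are analytic on a neighborhood of $[c_0,\infty)$. They are not identically zero, so their zeros are isolated.

For the shock at frequency $nc$, the scaling of Lemma 3 gives

$$h''''+\kappa h''-Yh'+in\sqrt\kappa\,h=0 .$$

The Wronskians in (7) are analytic in $\sqrt\kappa$, including at $\kappa=0$. There $\nu_1$ and $\nu_2$ have equal real parts, but they are simple roots and $Y$ converges exponentially. So the solution asymptotic to $e^{-\nu_1x}$ remains analytic.

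At $\kappa=0$, a zero of either Wronskian gives a nonzero solution $h$ whose derivative solves $v'''=Yv$ and decays at both ends. By Lemma 3, $h'$ is a multiple of $Y'$.

- For $D_2$, the function $h$ vanishes at both ends, which is impossible because $\int Y'\ne0$.
- For $D_3$, the function $h'$ is asymptotic to a single nonreal exponential, which is impossible because $Y'$ is real.

Hence (7) fails for $S_c$ at $\omega=c$ for only finitely many $c\in[6/5,\sqrt2]$. Lemma 6 lets us avoid them. ∎

We fix such a source, with $|2\pi/c_0-T_*|<0.005$.

### 4.2. Transmission through the chain

We choose a small $\epsilon$, then a large $r$ as in Lemma 5, and then any sufficiently large length $\Lambda$. Constants $K$ are independent of all three, while $K_\epsilon$ may depend on $\epsilon$. The symbol $o(1)$ means a quantity that tends to zero as $r\to\infty$ at fixed $\epsilon$, uniformly in everything else.

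Let $N=\lfloor\epsilon^3\Lambda/(3r)\rfloor$ and fix a word $\sigma\in\{0,1\}^N$. Lay cells $0,\dots,N$ end to end, with the shock of cell $0$ at the origin. The parameters range over the box

$$(r_j^+,r_{j-1}^-)\in Q_{\sigma_j}\ \ (1\le j\le N),\qquad(c,r_N^-)\in C\times I,\qquad d:=c-\omega\in[\epsilon^2,2\epsilon^2].\tag{8}$$

The remaining length $r_0^+$ is chosen to make the total equal to $\Lambda$. Let $U$ be the resulting $\Lambda$-periodic profile. It may jump at the sources.

The long plateau $J_0=[-r_0^+,0]$ occupies all but at most $\epsilon^3\Lambda$ of a period. Let $J=[-r_0^++r/2,\,r/2]$ be the part of cell $0$ that is far from the sources. Both sets are repeated periodically.

Put $\chi=\nu_3(\omega)$ on upper plateaus and $\chi=-\nu_2(\omega)$ on lower ones. In each case this is the third exponent at frequency $\omega$. By Lemma 7 we can fix $0<\eta<\alpha/8$ so that every other exponent, at every frequency $n\omega$, differs from $\chi$ in real part by more than $5\eta$. At each frequency exactly two exponents lie above $\chi$. Set

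$$b(x)=\epsilon+e^{-\eta\,\mathrm{dist}(x,\Lambda\mathbb Z)} .$$

**Lemma 9.** *There are $\Lambda$-periodic functions $\gamma,\phi,\psi$ and kernels $G_n(x,y)=G_n(x+\Lambda,y+\Lambda)$ such that, for bounded $g_n$, the linear equations in (3) are solved by*

$$u_n=\int G_ng_n\,dy\quad(n\ge2),\qquad u_1=A\phi+\int G_1g_1\,dy,\qquad A'=\gamma A+\psi g_1 .$$

*They depend continuously on the parameters (in $L^1$ for $\gamma$), and have the following properties.*

*(a) $|\phi(y)|+|\psi(y)|\le K_\epsilon$, and*

$$|G_n(x,y)|\le K_\epsilon n^{-1/2}\exp\Big(\int_y^x\mathrm{Re}\,\chi-3\eta|x-y|\Big).$$

*For $y\in J$ one can replace $K_\epsilon$ by $K$. The kernels giving $h_2,\dots,h_2'''$ obey the same bounds.*

*(b) $\gamma=\chi+\gamma_0+o(1)$. The function $\gamma_0$ is supported on the unit intervals at the ends of the lower plateaus. It is bounded by $K$ at shocks and by $K_\epsilon$ at sources.*

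*(c) On $J\cap J_0$ we have $\phi=1+O(b)$ and $\psi=-i/(c+2i)+O(b)$.*

*Proof.* For $n$ above a fixed $n_0$, a Neumann series about $\partial^4+in\omega$ gives $|G_n|\le Kn^{-1/2}e^{-n^{1/4}|x-y|/K}$, which implies (a).

For $n\le n_0$, write the equation as $H'=\mathcal A_nH+g_ne_4$, with $H=(h_n,\dots,h_n''')$. Subtract $\mathrm{Re}\,\chi\pm4\eta$ from $\mathcal A_n$. Consider first the two models in which $U$ is replaced by a single front $S_{c_0}$ or $F$. By Lemma 8 the shifted systems have dichotomies on the whole line. Their constants are $K$ for the shock and $K_\epsilon$ for the source.

We paste these dichotomies together, as in [18]. On any interval of length $r/2$ the coefficients of the chain are within $o(1)$ of a translated model. Take a partition of unity $\theta_i$ subordinate to such intervals, with bounded overlap, and cutoffs $\tilde\theta_i$ equal to one on $\operatorname{supp}\theta_i$. All can have derivatives $O(1/r)$.

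If $\mathcal G_i$ are the model inverses, then $\sum\tilde\theta_i\mathcal G_i\theta_i$ is a left and right inverse on bounded functions, up to $o(1)$. So the chain has both dichotomies, with constants $K_\epsilon$. Cutting off its Green's functions in the same way shows that its projections are within $o(1)$ of those of the local model.

For $n\ge2$ the two dichotomies have the same rank, and hence the same subspaces. For $n=1$ they give a splitting $E^u\oplus E^c\oplus E^s$ of dimensions $2,1,1$. Let $G_n$ be the component of the Green's function that gives $h_n'$, with $E^c$ omitted when $n=1$. This proves (a), with $4\eta$ in place of $3\eta$.

For $y\in J$, the spare factor $e^{-\eta|x-y|}$ absorbs $K_\epsilon$ beyond a distance depending only on $\epsilon$. Within that distance the kernel is $o(1)$-close to the kernel of the shock. This gives the constant $K$.

In each model, a solution $H^c$ spanning $E^c$ is asymptotic at both ends to a nonzero eigenvector times $e^{\chi x}$. Choose the constant value of $\gamma_0$ so that

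$$\Phi=H^c\exp\Big(-\int(\chi+\gamma_0)\Big)$$

can be normalized with second component tending to $1$ at both ends. Let $\Psi$ be the covector that annihilates $E^u\oplus E^s$ and has $\Psi\Phi=1$.

Patch these covectors together in the middle of the plateaus, and normalize the vector $\Phi$ spanning $E^c$ of the chain by $\Psi\Phi=1$. Then $\mathcal A_1\Phi-\Phi'=\gamma\Phi$, where

$$\gamma=(\Psi'+\Psi\mathcal A_1)\Phi=\chi+\gamma_0+o(1).$$

Let $\phi$ be the second component of $\Phi$, and let $\psi\Phi$ be the projection of $e_4$ onto $E^c$. For $U\equiv c$ one has $\phi=1$ and $\psi=\nu_3/P'(\nu_3)$. Since $P'(-i)=c+2i$, the exponential convergence of the shock gives (c). Continuity in the parameters follows from roughness under perturbations that are small in $L^1$ over a period. ∎

## 5. Relative periodic orbits for large $L$

We solve (2) and (3) by a fixed point argument. The unknowns are the parameters (8), continuous $\Lambda$-periodic functions $z_n$ for $n\ge1$, and a measurable $\Lambda$-periodic function $\Gamma$. The functions are complex valued and satisfy

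$$\sum_{n\ge1}\|z_n\|_\infty\le K_1\epsilon,\qquad|\Gamma|\le K_2\epsilon^2b .\tag{9}$$

The constants $K_1,K_2$ will be chosen below. Provided $\epsilon$ is small in terms of them, constants written $K$ depend on neither, and constants written $K'$ may depend on $K_1$ but not on $K_2$.

### 5.1. The wave amplitude

Define $A$ by the Landau equation

$$A'=\big(\gamma+\Gamma-\mathsf g\,1_{J_0}|A|^2\big)A,\qquad\mathsf g=\frac{1/12+i/c}{c+2i}=\frac{c/12+2/c+5i/6}{c^2+4},\tag{10}$$

with $A(0)>0$ and $W=|A|$ periodic. Since $\nu_3=-i+id/(c+2i)+O(d^2)$, Lemma 9(b) and (9) give

$$\frac1\Lambda\int_0^\Lambda(\gamma+\Gamma)=-i+\frac{(2+ic)d}{c^2+4}+O(\epsilon^{5/2}).\tag{11}$$

The real part is positive. The linear equation for $W^{-2}$ therefore has the unique periodic solution

$$W(x)^{-2}=2\,\mathrm{Re}\,\mathsf g\int_{-\infty}^x1_{J_0}(y)\exp\Big(-2\,\mathrm{Re}\int_y^x(\gamma+\Gamma)\Big)dy .$$

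Keeping only $x-\epsilon^{-2}\le y\le x$ shows that $W\le K\epsilon$ on $J_0$, except possibly within $\epsilon^{-2}$ of its left end.

Now follow $W$ to the right from $x=0$. It decays on lower plateaus at a rate that exceeds $1/4$ by a fixed margin. It grows on upper plateaus at a rate at most $\epsilon$, and each front changes it by a factor at most $K_\epsilon$. Consequently

$$\begin{aligned}&W\le K\epsilon\ \text{ everywhere},\qquad |A'/A+i|\le\epsilon\ \text{ on }J_0,\\&W\le KW(0)e^{-x/4}\ \text{ on }[0,r_0^-],\\&W\le e^{-r/4}\ \text{ on cells }1,\dots,N\text{ and on }J_0\setminus J .\end{aligned}\tag{12}$$

In particular $W=o(1)$ off $J$.

We have $W'/W=\mathrm{Re}(\chi+\gamma_0)+O(\epsilon)$. The integral of $|\gamma_0|$ between $x$ and $y$ is at most $K_\epsilon(1+|x-y|/r)$. For $y\in J$ it is at most $K+K_\epsilon|x-y|/r$. Lemma 9(a) thus gives

$$|G_n(x,y)|\,W(y)\le K_\epsilon n^{-1/2}e^{-2\eta|x-y|}\,W(x),\tag{13}$$

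with $K$ in place of $K_\epsilon$ for $y\in J$.

Let $\Theta$ be the increase of $\arg A$ over one period. Periodicity of $W$ gives $\mathrm{Re}\,\mathsf g\int_{J_0}W^2=\mathrm{Re}\int(\gamma+\Gamma)$, with both integrals over one period. Substituting this and (11) into the imaginary part of (10), we find

$$\frac\Theta\Lambda=-1+\frac{cd}{c^2+24}+O(\epsilon^{5/2}).\tag{14}$$

### 5.2. The mean profile

Put $u_1=A(\phi+z_1)$ and $u_n=W(A/W)^nz_n$ for $n\ge2$. Then $f\le KW^2$ on $J$, and $f\le K_\epsilon W^2$ elsewhere.

On each cell we solve (2) for $u_0=U+v$, with $B[v]=0$ at the three marked points:

$$v'''+v'+Uv=-f-\tfrac12v^2 .$$

Lemma 4(b) and the contraction principle give a unique small solution. On cells $1,\dots,N$ it is $o(e^{-\alpha r})$, by (12) and $\alpha<1/2$.

On cell $0$, let $\rho=W^2$ for $x\le0$ and $\rho=W(0)^2e^{-\alpha x}$ for $x\ge0$. By (12), the convolution of $e^{-\alpha|x|}$ with $f$ is at most $K\rho+o(e^{-\alpha r})$. Its convolution with $\rho^2$ is at most $K\epsilon^2\rho$. Hence

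$$|v|\le K\rho+o(e^{-\alpha r}).\tag{15}$$

At every source the jump of $(u_0,u_0')$ therefore differs from $\Delta$ by at most $(K\epsilon^2+o(1))e^{-\alpha r}$. This is below the margin in Lemma 5, so the jumps keep their signs on the faces of the box (8).

### 5.3. The harmonics

For $n\ge2$, form $g_n$ from (3). By (9), (12) and (15),

$$\sum_{n\ge2}\sup_J|g_n|/W\le K\epsilon,$$

and the same sum taken off $J$ is $o(1)$. Define

$$\hat u_n=\int G_ng_n\,dy=W(A/W)^n\hat z_n .$$

Since $g_n(x+\Lambda)=e^{in\Theta}g_n(x)$, the functions $\hat z_n$ are periodic. By (13), $\sum_{n\ge2}\|\hat z_n\|_\infty\le K\epsilon$.

In $g_1$ we use the updated second harmonic:

$$g_1=-vu_1-\hat u_2u_1^*-\sum_{j\ge2}u_{j+1}u_j^* .$$

Then $|g_1|\le K'\epsilon^2W$ on $J$, and $g_1=o(1)W$ elsewhere. Set

$$\hat z_1=A^{-1}\int G_1g_1\,dy,\qquad\hat\Gamma=\psi g_1/A+\mathsf g\,1_{J_0}W^2 .\tag{16}$$

By (13), $|\hat z_1|\le K'\epsilon^2$. So we can fix $K_1$ such that $\hat z$ satisfies (9).

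It remains to bound $\hat\Gamma$. Off $J$ it is $o(1)$. On $[0,r/2]$ it is at most $K'\epsilon^2b$, by (12) and (15). On $J_0$ the equations for $v$ and for the solution $h_2$ with $h_2'=\hat u_2$ read

$$v'''+v'+cv=-W^2+O(\epsilon^2b),$$

$$h_2''''+h_2''+ch_2'+2i\omega h_2=-\tfrac12A^2+O(\epsilon Wb).$$

The implied constants are of type $K'$. We have omitted terms that decay exponentially from the left end of $J_0$; on $J$ they contribute $o(1)$ to $v$ and $o(1)W$ to $h_2$.

Both operators have constant coefficients, and their exponents are at least $4\eta$ from the imaginary axis. Each solution is therefore a convolution plus boundary layers. On $J\cap J_0$ the layers are no larger than the displayed errors.

By (12), on $J_0$,

$$A(y)=A(x)e^{-i(y-x)}\big(1+O(\epsilon|x-y|e^{\epsilon|x-y|})\big).$$

The first operator acts on constants as multiplication by $c$. The second acts on $e^{-2ix}$ as multiplication by $12+O(\epsilon^2)$. So on $J\cap J_0$,

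$$v=-\frac{W^2}c+O(\epsilon^2b),\qquad\hat u_2=\frac i{12}A^2+O(\epsilon Wb),$$

and hence

$$\frac{g_1}A=\Big(\frac1c-\frac i{12}\Big)W^2+O(\epsilon^2b).$$

By Lemma 9(c) and the definition of $\mathsf g$, the terms in $W^2$ cancel in (16). Thus $|\hat\Gamma|\le K'\epsilon^2b$ everywhere, and we take $K_2=K'$.

### 5.4. Closing the orbit

Fix any $\Theta_*$ with

$$\frac{\Theta_*}\Lambda+1\in\frac{c_0\epsilon^2}{c_0^2+24}\Big[\frac54,\frac74\Big].$$

For large $\Lambda$, every residue modulo $2\pi$ is available. By (14), $\Theta-\Theta_*$ has opposite signs on the faces $d=\epsilon^2$ and $d=2\epsilon^2$.

Identify (8) with a cube, with coordinates $\mathbf p$. Let $\mathbf R$ be the vector consisting of $\Theta-\Theta_*$ and the jumps of $(u_0,u_0')$. Orient each component to be negative on the corresponding lower face and positive on the upper face. Let $\hat{\mathbf p}$ be the point of the cube nearest to $\mathbf p-\mathbf R$.

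Give $z$ the norm in (9), and give $\Gamma$ the weak $L^2$ topology. The map

$$(\mathbf p,z,\Gamma)\mapsto(\hat{\mathbf p},\hat z,\hat\Gamma)$$

takes a closed convex set into itself. It is continuous, because $\Gamma$ enters only through its indefinite integral. Its image is relatively compact: the set of admissible $\Gamma$ is weakly compact, each $\hat z_n$ is uniformly Lipschitz, and the factor $n^{-1/2}$ in (13) controls the tails. By the Schauder–Tychonoff theorem there is a fixed point.

The sign conditions place $\mathbf p$ in the interior of the cube, so $\mathbf R=0$. Hence $u_0$ solves (2) on the whole line. By (10) and (16), $A'=\gamma A+\psi g_1$, so Lemma 9 shows that (3) holds.

The series for $u$ converges uniformly. It is a bounded weak solution of the KS equation for all time, hence smooth, and it satisfies

$$u(x,t+T_0)=u(x,t),\qquad u(x+\Lambda,t)=u(x,t+\Theta_*/\omega),\qquad T_0=2\pi/\omega.\tag{17}$$

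## 6. Periods, shifts and stability

### 6.1. Counting the orbits

Given $m$, $k$ and $L$, take $\Lambda=L/m$ and $\Theta_*\equiv2\pi k'/m\pmod{2\pi}$, where $kk'\equiv1\pmod m$.

The profile $u_0$ is positive on an interval longer than $\Lambda/2$ and negative somewhere, so its least period is $\Lambda$. Also $u_1\not\equiv0$. The space-time periods of $u$ are therefore exactly the pairs

$$(j\Lambda,t),\qquad j\in\mathbb Z,\quad j\Theta_*+\omega t\in2\pi\mathbb Z .$$

This group is discrete, so $u$ is not an equilibrium or traveling wave. The least spatial period is $m\Lambda=L$. The least positive time in the group is $T_0/m$, attained at $j=-k$.

The spatial mean of $u$ is $\bar u=c+O(\epsilon^2)$, so $\bar uT_0=2\pi+O(\epsilon^2)$. Pass to the frame of zero mean and then reflect. The result is a relative periodic orbit with

$$mT_p=T_0,\qquad m\ell_p=kL+\bar uT_0,$$

as required in Theorem 1.

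Each of these orbits has the period $(\bar uT_0,T_0)$, and its mirror image has the period $(-\bar uT_0,T_0)$. If one orbit were a translate of the mirror image of itself or of another, it would have a spatial period close to $4\pi$. This is impossible, so in particular the orbits are proper.

If two of the orbits are translates of each other, the same argument shows that they share $T_0$ and $\bar u$. Their profiles $u_0$ are then translates. But $u_0=U+O(\epsilon^2)$ determines the plateau lengths, read off from the long plateau onward, with an error much smaller than the distance between $Q_0$ and $Q_1$. So the two words agree.

We have obtained $2^N\ge e^{\mathsf hL/m}$ inequivalent orbits, for a suitable $\mathsf h>0$.

### 6.2. Unstable directions

Let $M$ be the time-$T_0$ propagator, on $L^2(\mathbb R/L\mathbb Z)$, of

$$w_t=-w_{xx}-w_{xxxx}-(uw)_x .$$

Apart from one eigenvalue $1$ due to the mean, its eigenvalues are the $m$th powers of the Floquet multipliers. Let $M_0$ be the propagator for $u\equiv c$.

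We have $|u|\le K$ and $\|u-c\|_{L^2}\le K\epsilon\sqrt L$ at each time. Over a time $t\le T_0$, the propagator for $u$ composed with $\partial_x$ has norm at most $Kt^{-1/4}$. The convolution kernel of the propagator for $c$ has $L^2$ norm at most $Kt^{-1/8}$. Duhamel's formula then gives the operator and Hilbert–Schmidt bounds

$$\|M\|\le K,\qquad\|M\|_{HS}+\|M_0\|_{HS}\le K\sqrt L,\qquad\|M-M_0\|_{HS}\le K\epsilon\sqrt L .$$

Let $n_u$ be the number of eigenvalues of $M$ outside the unit circle. By Weyl's inequality the squared moduli of all eigenvalues sum to at most $KL$. So for $j\ge2$,

$$|\mathrm{tr}\,M_0^j|-jK^j\epsilon L\le|\mathrm{tr}\,M^j|\le KL+n_uK^j.\tag{18}$$

For fixed $j$, as $\epsilon\to0$ and $r,L\to\infty$, the quantity $L^{-1}\mathrm{tr}\,M_0^j$ tends to

$$\mathcal I_j=\frac1{2\pi i}\int_{i\mathbb R}e^{-(2\pi j/c_0)(\nu^4+\nu^2+c_0\nu)}\,d\nu .$$

We evaluate this by the saddle point calculation familiar from absolute instability [19]. Move the contour to $\nu=s+iq$, where $32s^3+4s=c_0$, so that $0<s<1/4$. By (19) in appendix B, the modulus of the integrand is largest at the two points $q^2=3s^2+1/2$. Both are nondegenerate saddles, and

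$$\mathcal I_j=\mathrm{const}\cdot j^{-1/2}e^{2\pi j\varphi(s)/c_0}\big[\cos(j\theta+\theta_0)+O(1/j)\big],\qquad\theta=2\pi|q|(1-8s^3/c_0).$$

The constant is nonzero, and $\varphi(s)>0$. Since $0.70<|q|<0.83$ and $8s^3/c_0<1/4$, we have $\pi<\theta<2\pi$. So the cosine does not tend to zero, and $\mathcal I_j$ is unbounded.

Before choosing $\epsilon$, fix $j\ge2$ with $|\mathcal I_j|>K+2$. Then (18) gives $n_u\ge K^{-j}L$. After decreasing $\mathsf h$, this completes the proof of Theorem 1. ∎

## 7. Summary

The abundance of unstable relative periodic orbits, observed in [1] at one system size, holds for the full equation at all large sizes. Their number grows at least exponentially with $L$ even at bounded period, and the shortest period is at most of order $1/L$.

The result has limits. We have not computed $\mathsf h$ or $L_0$, and the theorem says nothing about $L=22$. The orbits have small energy density, of order at most $\epsilon^2$, and we do not claim that typical turbulent trajectories shadow them. We do not decide whether $\ell_p/L$ is irrational. A matching upper bound, and a lower bound exponential in $LT$ as $T\to\infty$, remain open.

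## Appendix A. Existence and transversality of the shock

Call a solution of (5) *admissible* if $Y(0)=Y''(0)=0$ and $Y$ is bounded and nonnegative on $[0,\infty)$. Then $p=Y'(0)>0$, and by interpolation the derivatives of $Y$ are bounded in terms of $\sup Y$. Put

$$Q[z]=zz''-\tfrac12z'^2+\tfrac\kappa2z^2,\qquad Q[z]'=z(z'''+\kappa z').$$

Since $Q[Y-1]'=\frac12(Y-1)^2(Y+1)$, every admissible solution tends to $1$.

**Existence at $\kappa=0$.** This connection goes back to Kopell and Howard [20]. We shoot in $p>0$. For small $p$ the solution becomes negative. For large $p$ it enters the invariant region $Y>1$, $Y'>0$, $Y''>0$ while still positive. These are disjoint open conditions, so some $p$ satisfies neither, and its solution is nonnegative.

The function $Y'Y''+Y/2-Y^3/6$ starts at zero and has derivative $Y''^2$. Hence every critical value of this solution lies in $(0,\sqrt3)$. If $Y$ exceeded $\sqrt3$, it would keep increasing with $Y'''\ge1$ and enter the invariant region. So $Y$ is admissible.

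**Transversality.** Let $v$ solve $v'''+\kappa v'=Yv$ with data $(0,p,0)$. Then $z=v-Y$ has zero data, and

$$z'''+\kappa z'=Yz+\tfrac12(Y^2+1).$$

The Volterra kernel $(1-\cos\sqrt\kappa x)/\kappa$, read as $x^2/2$ at $\kappa=0$, is nonnegative and has divergent integral. So $z\to\infty$, and no nonzero odd solution decays.

For the even solution with data $(0,0,1)$ we have $Q[v](0)=0$ and $Q[v]'=Yv^2$, so it does not decay either. Splitting a solution into its even and odd parts leaves only the multiples of $Y'$.

**A priori bounds.** We show that for $\kappa\le8/9$ every admissible solution satisfies $0<Y<15/8$ for $x>0$.

For $\theta>0$, define $a,\Omega>0$ and $\vartheta\in(0,\pi/6]$ by

$$a^3+\kappa a=\theta,\qquad\Omega^2=\kappa+a^2,\qquad a=2\Omega\sin\vartheta .$$

Then $\partial^3+\kappa\partial-\theta=(\partial-a)(\partial^2+a\partial+\Omega^2)$. If $z$ and its derivatives are bounded, integration from $+\infty$ shows that

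$$z'''+\kappa z'\ge\theta z\quad\Longrightarrow\quad z''+az'+\Omega^2z\le0 .$$

For $z'>0$, let $\mathcal M(z,z')$ be the height of the next maximum of the free oscillator $z''+az'+\Omega^2z=0$. That maximum is less than half a period away, so $\partial\mathcal M/\partial z'>0$. Under the differential inequality, $\mathcal M$ is therefore nonincreasing during each ascent of $z$. Solving the free equation, we see that an ascent starting from $-z_1\le0$ reaches at most

$$z_1e^{-\pi\tan\vartheta}\ \text{ if initially }z'=0,\qquad z_1\frac{e^{-(\pi/2+\vartheta)\tan\vartheta}}{2\sin\vartheta}\ \text{ if initially }z''=0 .$$

Both factors decrease with $\vartheta$.

First use the tangent inequality $\frac12(Y^2-1)\ge\frac54(Y-\frac{41}{40})$, with $z=Y-\frac{41}{40}$ and $\theta=\frac54$. Here $a\ge0.8$ and $\sin\vartheta>0.32$, so both factors are below $0.826$. Every ascent starts at $x=0$ or at a critical point, with $z_1\le41/40$. Hence $Y\le1.826\cdot\frac{41}{40}<\frac{15}8$.

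Next use the chord inequality $\frac12(Y^2-1)\le\frac{15}{16}(Y-\frac8{15})$, with $z=\frac8{15}-Y$ and $\theta=\frac{15}{16}$. Here $a\ge0.68$ and $\tan\vartheta>0.3$, so $e^{-\pi\tan\vartheta}<0.39$. Throughout any descent of $Y$,

$$Y\ge\tfrac8{15}-0.39\big(\tfrac{15}8-\tfrac8{15}\big)>0.01 .$$

**Continuation.** By transversality, the implicit function theorem continues an admissible solution uniquely and analytically in $\kappa$. Strict positivity keeps the continuation admissible, and the upper bound gives compactness. The branch from $\kappa=0$ therefore reaches $\kappa=8/9$. This proves Lemma 3. ∎

## Appendix B. Spatial exponents on a plateau

For $\nu=s+iq$ we have

$$\mathrm{Re}\,P=(q^2-3s^2-\tfrac12)^2-\varphi(s),\qquad\varphi(s)=8s^4+2s^2-cs+\tfrac14,\tag{19}$$

$$\mathrm{Im}\,P=q(4s^3+2s+c-4sq^2)+\omega .$$

Note that $\varphi>0$ when $0<c<\sqrt2$.

For $\omega>0$, the only imaginary root is $-i$, at $\omega=c$. It moves to the left as $\omega$ increases. For large $\omega$ there are two roots on each side of the imaginary axis. This gives the signs in Lemma 7(a).

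At $\omega=c$ the other three roots are $\nu=z+i/3$, where

$$z^3+z/3+c+2i/27=0 .\tag{20}$$

The roots of this cubic satisfy $(z_1-z_2)^2=-3z_4^2-4/3$. If $\mathrm{Re}\,z_1=\mathrm{Re}\,z_2$, then $z_4^2$ is real. Since $\mathrm{Re}\,z_4\ne0$, the root $z_4$ is real, contradicting (20). So the real parts are distinct at $\omega=c$, for every $c>0$.

Suppose $c\ge6/5$ and (20) has a root $z=s+iy$ with $0<s\le1/4$. The real part of (20) gives $y^2>c/(3s)\ge1.6$. The imaginary part, $y(y^2-3s^2-1/3)=2/27$, is then impossible. This proves (a).

For (b), observe that $\mathrm{Im}\,P'=-4q(q^2-3s^2-\frac12)$. By (19) this does not vanish at a root when $\omega>0$ and $c<\sqrt2$. So the roots are simple, and $d\nu/d\omega=-i/P'$ has nonzero real part. Each real part is thus strictly monotone, and its direction is fixed by its divergence as $\omega\to\infty$.

Finally, suppose that two distinct roots $s+iq_1$ and $s+iq_2$ have the same real part. Since $\omega\ne0$, we have $q_1\ne-q_2$. With $\varpi=q_1q_2$, the equations for the two roots are equivalent to

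$$q_1^2+q_2^2=1+6s^2,\qquad\varpi=2s^2\pm\sqrt{25s^4+3s^2},$$

$$c=s(20s^2+2+4\varpi),\qquad\omega=-4s\varpi(q_1+q_2).$$

Real $q_1\neq\pm q_2$ exist exactly when $2|\varpi|<1+6s^2$, and then $c>0$ means $s>0$. For the lower sign this allows all $s>0$. For the upper sign it allows the interval $96s^4+8s^2<1$.

On each of these two curves $|\omega|/c\to0$ as $s\to0$. We have shown that $|\omega|=c$ cannot occur on them. Hence $|\omega|<c$ along both, which proves (b). ∎
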